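\documentclass[11pt]{article}
\usepackage{fullpage,amssymb,amsmath,amsthm}

\newcommand{\E}{\mathbf{E}}
\renewcommand{\Pr}{\mathbf{Pr}}
\newcommand{\polylog}{\log^{O(1)} n}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Succinct Retrieval with and without\\ Fully Random Hash Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A \emph{retrieval} data structure stores an $r$-bit value for each of $n$ keys, and may answer arbitrarily on other keys. At least $nr$ bits are needed. Previous solutions that come close to this either assume free access to fully random hash functions or spend $n^{\Omega(1)}$ extra bits. We show that $nr+\polylog$ bits suffice on a RAM with no such assumption and no precomputed tables. The worst-case query time is $O(r)$, which is optimal. The main idea is to keep the tables of the hash functions in memory cells that hold data at the same time. The same bounds hold for approximate membership with false positive probability $2^{-r}$. If fully random hash functions are free, we achieve the same query time in $nr+\log\log n+O(1)$ bits with high probability, and we prove that for constant $r$ this is optimal up to the $O(1)$ term. All structures are built in expected time $O(n^{1.19})$.
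\end{abstract}

\section{Introduction}

Consider an endgame database that must tell, for each of $n$ chess positions, whether White wins. Nobody will ask about other positions, so one may hope that $n$ bits are enough. Known solutions come very close to this and answer in constant time, but they use fully random hash functions whose description is not counted. Once it is counted, the overhead is polynomial in $n$. We will see that a polylogarithmic overhead is possible, everything included. We also determine the overhead when hash functions are free: it is $\log\log n\pm O(1)$ bits.

\subsection{Problem definition}

Let $S$ be a static set of $n$ keys from a universe $U$ of size $n^{O(1)}$, and let $1\le r=O(\log n)$.
\begin{itemize}\setlength{\itemsep}{0pt}
\item In the \emph{retrieval problem} we are given $f\colon S\to\{0,1\}^r$. A query for $x\in S$ must return $f(x)$.
\item In the \emph{approximate membership problem} a query must accept every $x\in S$, and may accept any fixed $x\notin S$ with probability at most $2^{-r}$.
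\end{itemize}
The \emph{redundancy} of a structure is its size in bits minus $nr$. The query algorithm knows $n$ and $r$. We use a unit cost RAM with word length $w=\Theta(\log n)$. It has the usual arithmetic, Boolean and shift instructions, and instructions for the most significant bit and the parity of a word.\footnote{The most significant bit can be found in constant time with the other instructions~\cite{FW93}. Without a parity instruction our query times grow by a factor $O(\log^* n)$: if all 1s of a word are at positions divisible by $s\ge2$, a multiplication, a shift and a mask confine them to positions divisible by $s2^{s-1}$, preserving the parity.} The construction algorithm may toss coins. By ``whp.'' we mean with probability $1-n^{-c}$, for a constant $c>0$ of our choice.

\subsection{Previous results}

\paragraph{With fully random hash functions.}
Dietzfelbinger and Pagh~\cite[Theorem 1(a)]{DP08} obtained redundancy $O(\log\log n)$ whp., with query time $O(\log n)$ and construction time $O(n^3)$. They also gave a faster structure with redundancy $\gamma nr$ for constant $\gamma>0$; see~\cite{Por09,DHSW22} for later work on fast structures with larger redundancy. For constant $r$, Dietzfelbinger and Walzer~\cite{DW19} achieved constant query time with redundancy $O(\log n)$ and construction time $O(n^2)$.

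Hu, Kuszmaul, Liang, Yu, Zhang, and Zhou~\cite{HKL25} proved that $t$ cell probes per query force redundancy $\lfloor n\,e^{-O(wt/r)}\rfloor$, if $|U|\ge2n$ and $r\le w$. They matched this up to the constant in the exponent and an additive $O(\log^2 n)$. In particular, redundancy $n^{1-\Omega(1)}$ requires query time $\Omega(r)$.

\paragraph{Without them.}
Splitting the key set and sharing random tables gives redundancy $O(n^{1-\varepsilon})$ \cite[Theorem 3(a)]{DP08}. In~\cite{HKL25} the same method costs an additive $\tilde O(n^{2/3})$. The dictionary of Hu, Liang, Yu, Zhang, and Zhou~\cite{HLY25}, which uses retrieval internally, spends $n^\varepsilon$ bits on hash functions and tables. As noted there, such costs can be avoided in the nonuniform cell probe model by hardwiring good hash functions. On a RAM they look inevitable, since a highly independent hash function with constant evaluation time needs a table of size $|U|^{\Omega(1)}$~\cite{Sie04}.

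\paragraph{Approximate membership.}
For $|U|>2^rn^2$, at least $nr-O(1)$ bits are needed~\cite{CFG78,DP08}, and a trade-off like the one above holds~\cite{HKL25}. The upper bounds come from retrieval and share its assumptions.

\subsection{New contributions}

Let $\omega\in(2,3]$ be a constant such that $d\times d$-matrices over GF$(2)$ can be multiplied in time $O(d^\omega)$.

\begin{theorem}\label{thm:main}
There are retrieval data structures with worst-case query time $O(r)$, expected construction time $n^{\omega/2}\polylog$, and the following space usage\emph{:}
\begin{description}\setlength{\itemsep}{0pt}
\item[{\rm(a)}] $nr+\log\log n+O(1)$ bits whp., given free access to fully random hash functions.
\item[{\rm(b)}] $nr+\polylog$ bits in the worst case, with no assumption on hash functions. This counts everything a query reads.
\end{description}
\end{theorem}

The construction time is $O(n^{1.19})$ by~\cite{LG14}, and $O(n^{1.13})$ by OpenAI's recent bound of $9/4$ on the matrix multiplication exponent, which holds over every field~\cite{DLSW26}. The query time is optimal by~\cite{HKL25}. Part (a) improves or matches every bound of~\cite[Theorem 1(a)]{DP08}, and improves the redundancy and construction time of~\cite{DW19}. Part (b), our main result, lowers the redundancy on a plain RAM from $n^{\Omega(1)}$ to polylogarithmic. Note that the additive terms in~\cite{HKL25} matter only when $t=\Omega(r)$, which is the range covered here.

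For constant $r$, the space in part (a) cannot be improved by more than $O(1)$ bits:

\begin{theorem}\label{thm:lower}
Let $|U|\ge2n$. If a retrieval data structure has redundancy at most $R$ whp.\ on every input, then $R\ge\log\log n-2r-\log r-O(1)$, even if fully random hash functions are free.
\end{theorem}

Finally, part (b) carries over to approximate membership:

\begin{theorem}\label{thm:filter}
Approximate membership with false positive probability at most $2^{-r}$ can be solved within the time and space bounds of Theorem~\ref{thm:main}(b), with no assumption on hash functions.
\end{theorem}

We use several ideas from earlier work. Rows made of two random cells are from~\cite{DW19}. A hierarchy of blocks appears in~\cite{HLY25}, and our solver is a form of nested dissection~\cite{LRT79}. In~\cite{HLY25,HKL25}, long rows of a linear system are shortened by hiding partial sums in an array that is stored anyway. Our new step is to hide the hash functions themselves in this way, and to let each part of the retrieval structure provide the array for the next part. The hidden tables have very little entropy, so we also need a rank bound that holds for polylogarithmic seeds. Its proof adapts the resampling argument of~\cite{NW94,Tre01,RRV02} to subspaces, with row weights similar to those of LT codes~\cite{Lub02}.

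\subsection{Overview of paper}

After some notation in Section~\ref{sec:cells}, we prove Theorem~\ref{thm:main}(a) in Section~\ref{sec:oracle}. Section~\ref{sec:tables} develops the hidden tables, and Section~\ref{sec:ram} uses them to prove Theorem~\ref{thm:main}(b). These two sections do not depend on Section~\ref{sec:oracle}. Theorem~\ref{thm:filter} is proved in Section~\ref{sec:filter}, and Theorem~\ref{thm:lower} in Appendix~\ref{app:lower}.

\section{Rows with two cells}\label{sec:cells}

Throughout, $n$ is sufficiently large, logarithms are binary, and $[m]=\{0,\dots,m-1\}$. Vectors and matrices are over GF$(2)$. A matrix with $O(d)$ rows and columns can be brought into reduced echelon form in time $O(d^\omega)$~\cite{KG85}. We fix
\[
\lambda=\lceil\log n\rceil,\qquad W=32\lambda,\qquad \Delta=W\lambda^{11},\qquad B=W\lambda^{17},\qquad \Delta_h=2^h\Delta .
\]
Bit vectors are cut into \emph{cells} of $W$ bits, so a cell fits in $O(1)$ words. For $\beta\in[0,1]$ let $\beta^*=\min\{\beta,1-\beta\}$.

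Given a distribution $\pi$ on the cells, a \emph{two-cell row} is formed as follows. Draw two cells independently from $\pi$, choose a uniformly random vector supported on each, and add the two vectors. The inner product of such a row with a stored vector takes constant time to compute.

\begin{lemma}\label{lem:row}
Let $\beta$ be the $\pi$-measure of the cells on which a vector $a$ is zero. A two-cell row $e$ satisfies $\E\,(-1)^{\langle e,a\rangle}=\beta^2$ and
\[
\Pr(\langle e,a\rangle=0)=(1+\beta^2)/2\le2^{\beta-1-\beta^*/3}.
\]
\end{lemma}
\begin{proof}
The inner product is 0 if $a$ is zero on both chosen cells, and uniform otherwise. The function $\log(1+\beta^2)$ is convex on $[0,1]$. It is at most $\beta-\beta^*/3$ at $\beta=0,\frac12,1$, and this bound is linear between these points.
\end{proof}

\section{Retrieval in optimal space}\label{sec:oracle}

In this section we prove Theorem~\ref{thm:main}(a). As in~\cite{DP08}, we have fully random hash functions with ranges of our choice, and may switch to new ones.

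\subsection{The data structure}

Let first $r=1$. We store a vector $a$ of exactly $n$ bits. Choose $H$ such that $\mu=n/4^H$ lies in $[B,4B)$, and put $\mu_h=4^h\mu$. Take a complete 4-ary tree of height $H$, with the leaves at height 0. Let
\[
Z_h=W\lfloor\mu_h/W\rfloor-\Delta_h\quad(h<H),\qquad Z_H=n .
\]
A leaf \emph{owns} $m_0=Z_0$ bits of $a$, and a node of height $h\ge1$ owns $m_h=Z_h-4Z_{h-1}$ bits. Thus a subtree of height $h$ owns $Z_h$ bits. The bits of each node are cut into cells, where the last cell of the root may have up to $2W$ bits. Nodes are laid out by increasing height, so height $h\ge1$ starts at position $4^{H-h+1}Z_{h-1}$. Define probabilities
\[
p_0=1-\Delta/\mu,\qquad p_h=2^{-h}\Delta/\mu\quad(0<h<H),\qquad p_H=2^{1-H}\Delta/\mu .
\]
They sum to 1, and we have $m_h=p_h\mu_h+O(W)$ and $m_h\ge\Delta$ for all $h$.

A key $x$ is hashed to a uniformly random leaf $b$, and to a two-cell row $e(x)$. Each of the two cells is drawn by choosing height $h$ with probability $p_h$, and taking the cell of a uniformly random bit owned by the ancestor of $b$ at height $h$. To sample $h$ in constant time, let $h=0$ with probability $p_0$, and otherwise let $h-1$ be the number of leading zeros in $H-1$ random bits. A query returns $\langle e(x),a\rangle$.

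For general $r$ we store $r$ such vectors and use the same rows for all of them. A query then takes time $O(r)$.

\subsection{The rank of the matrix}

Let $n_v$ be the number of keys hashed into the subtree of $v$. Call the hashing \emph{balanced} if $|n_v-\mu_h|\le\Delta_h/\lambda^2$ for all nodes $v$, where $h$ is the height of $v$. Since $\Delta^2/B=W\lambda^5$, Chernoff bounds show that this has probability $1-o(1)$.

\begin{lemma}\label{lem:square}
Fix a balanced assignment of keys to leaves. Then the $n\times n$-matrix $A$ with rows $e(x)$, $x\in S$, is nonsingular with probability at least $\frac14-o(1)$.
\end{lemma}
\begin{proof}
We first distribute the keys fractionally over the nodes. Put $k_v=n_v-Z_h$. This is 0 at the root and $(1+O(\lambda^{-2}))\Delta_h$ elsewhere. Leaf $b$ starts with mass $n_b$, keeps $m_0$, and passes $k_b$ to its parent. An inner node $v$ receives $k_v+m_h$. It keeps the fraction $m_h/(k_v+m_h)$ of the mass coming from each leaf and passes on the rest. This fraction is 1 at the root and $\frac12+O(\lambda^{-2})$ elsewhere. Let $\xi_{b,h}$ be the mass from $b$ that is kept at height $h$. Every node keeps exactly $m_h$, and since $H\le\lambda$,
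\begin{equation}\label{eq:flow}
\textstyle\sum_h\xi_{b,h}=n_b,\qquad \xi_{b,h}=(1+O(1/\lambda))\,p_hn_b .
\end{equation}

\emph{Kernel vectors with given zero cells.} Let $\zeta$ be a set of cells, with $|\zeta|$ bits in total. Let $\theta_v$ be the fraction of the bits of $v$ that lie in $\zeta$. Write $\theta_{b,h}$ for this fraction at the ancestor of $b$ at height $h$, and let $\beta_b=\sum_hp_h\theta_{b,h}$. By (\ref{eq:flow}),
\[
\textstyle|\zeta|=\sum_b\sum_h\xi_{b,h}\theta_{b,h}\ge\sum_bn_b(\beta_b-\beta_b^*/12).
\]
(If $\beta_b>\frac12$, bound $\sum_h\xi_{b,h}(1-\theta_{b,h})$ from above.) At most $2^{n-|\zeta|}$ vectors have $\zeta$ as their set of zero cells. By Lemma~\ref{lem:row}, the expected number of them in the kernel of $A$ is at most
\[
\textstyle2^{n-|\zeta|}\prod_b2^{n_b(\beta_b-1-\beta_b^*/3)}\le2^{-\Phi/4},\qquad\text{where }\Phi=\sum_bn_b\beta_b^* .
\]

\emph{Summing over $\zeta$.} Give node $v$ the \emph{color} $\chi_v=1$ if $\theta_v\ge\frac12$, and $\chi_v=0$ otherwise. Define $\chi'_b$ from $\beta_b$ in the same way. A cell of $v$ is \emph{exceptional} if it is in $\zeta$ and $\chi_v=0$, or not in $\zeta$ and $\chi_v=1$. Suppose there are $t$ exceptional cells, and $t'$ tree edges whose ends differ in color. For $v$ of height $h$, let $\Phi_v$ be $m_h$ times the average of $|\theta_v-\chi'_b|$ over the leaves $b$ below $v$. We have $\beta_b^*=\sum_hp_h|\theta_{b,h}-\chi'_b|$ and $p_hn_b\ge\frac12m_h/4^h$, so $\Phi\ge\frac12\sum_v\Phi_v$.

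Since $\Phi_v\ge m_h\theta_v^*$, we get $\sum_v\Phi_v\ge Wt$. Next, suppose $v$ and its parent $u$ differ in color. Then $\chi'_b\ne\chi_v$ for at least half of the leaves below $v$, or $\chi'_b\ne\chi_u$ for at least half of them. Hence $\Phi_v\ge\Delta/4$ or $\Phi_u\ge\Delta/16$. A node lies on at most five edges, so $\sum_v\Phi_v\ge t'\Delta/80\ge Wt'$. Together these bounds give
\[
2^{-\Phi/4}\le2^{-W(t+t')/16}\le n^{-2(t+t')}.
\]
The set $\zeta$ is determined by the color of the root, the $t'$ edges and the $t$ cells. There are at most $n$ edges and cells in all. Moreover $t+t'\ge1$ unless $\zeta$ is empty or contains every cell. So the expected number of nonzero kernel vectors with a zero cell is at most $2((1+n^{-2})^n-1)=o(1)$. The expected number of kernel vectors with no zero cell is at most 1.

\emph{The last row.} Remove one row of $A$. This at most doubles both expectations, because a row is orthogonal to any given vector with probability at least $\frac12$. The remaining matrix has one nonzero kernel vector if its rank is $n-1$, and at least three otherwise. So with probability at least $\frac12-o(1)$ it has exactly one, and this vector has no zero cell. The removed row then has inner product 1 with it with probability $\frac12$.
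\end{proof}

\subsection{Solving the system}

Call a key \emph{open} at $v$ if it is hashed into the subtree of $v$ and one of its cells belongs to a proper ancestor of $v$. At height $h<H$ the expected number of open keys is at most $2\mu_h\sum_{g>h}p_g=2\Delta_h$. With probability $1-o(1)$, no node has more than $4\Delta_h$. We abandon the trial if this fails or if the hashing is not balanced.

Otherwise we process the tree bottom-up, carrying along the $r$ right-hand sides. At node $v$ we eliminate the unknowns owned by $v$ from the equations left over by its children, or from the equations of its keys if $v$ is a leaf. These unknowns occur in no other remaining equation, so if elimination fails anywhere then $A$ is singular, and we abandon the trial. If it succeeds, $v$ leaves over $k_v\le2\Delta_h$ equations, which involve only the $O(\Delta_h)$ cells used by its open keys. The work is $\polylog$ at a leaf and $O((W\Delta_h)^\omega)$ at an inner node. As $\omega>2$, the total is
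\begin{equation}\label{eq:time}
\textstyle\sum_{h\le H}4^{H-h}\,2^{\omega h}\,\polylog\le n^{\omega/2}\polylog .
\end{equation}
The solution is then read off top-down.

By Lemma~\ref{lem:square} a trial succeeds with probability at least $\frac15$. We repeat with new hash functions until one does. The number of the successful trial is $O(\log n)$ whp., and it is all we store besides the $nr$ bits. This proves Theorem~\ref{thm:main}(a).

\section{Tables that take no space}\label{sec:tables}

\subsection{Sum tables}

In a \emph{sum table} of length $\ell$, each entry $i$ is specified by $\ell$ cells $\tau(i,1),\dots,\tau(i,\ell)$, its \emph{terms}. We keep the table inside an array of cells, the \emph{host}, that already holds arbitrary data. Entry $i$ is assigned $\ell$ consecutive cells of the host. If these hold $A_1,\dots,A_\ell$, we overwrite them by $M_1,\dots,M_\ell$, where
\begin{equation}\label{eq:chain}
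M_j=M_{j-1}\oplus A_j\oplus\tau(i,j),\qquad M_0=0 .
\end{equation}
The \emph{value} of the entry is $M_\ell$. It equals the XOR of the terms and the \emph{offset} $A_1\oplus\dots\oplus A_\ell$. We cannot control the offsets, but they depend only on the original contents of the host. Memory that is not part of any host is called \emph{plain}.

\begin{lemma}\label{lem:host}
Let $T_1,\dots,T_p$ be sum tables with at most $R$ terms each. Suppose that every term can be computed in constant time from its indices, plain memory, and values of entries of earlier tables. Then the tables can be placed in any host of at least $pR$ cells, in time $O(pR)$ and using $O(p)$ words of plain memory. Afterwards, the value of any entry and the original contents of any host cell can be obtained in constant time.
\end{lemma}
\begin{proof}
Give each table a region of $R$ cells, record its dimensions, and fill the regions in order. The value of an entry is a single stored cell. Given a position in the host, two divisions yield the table, entry and term to which it is assigned, if any. We evaluate this one term and solve (\ref{eq:chain}) for $A_j$. This only reads stored cells, so there is no recursion.
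\end{proof}

For the rest of this section, fix the contents of the host, and a number $N=B4^H$ with $B^{10}\le N\le n$. Put $L=48\lambda(\lambda+1)W$, and let $q_1<q_2<\cdots$ be the first $2B\lambda$ primes above $200L$. These primes have size $\polylog$. They and all random \emph{seeds} below are kept in plain memory.

\subsection{Hash functions}

We run the construction of Christiani, Pagh, and Thorup~\cite{CPT15} on sum tables.

\begin{lemma}\label{lem:hash}
There is a random function $\varphi\colon U\to\{0,1\}^W$ with constant evaluation time, given by $\polylog$ seed bits and $O(1)$ sum tables of at most $4^H$ terms each, such that the following holds. For every set $X$ of at most $N+1$ keys, conditioned on an event of probability $1-O(N^{-2})$, the values $\varphi(x)$, $x\in X$, are uniform and $2B$-wise independent.
\end{lemma}
\begin{proof}
Let $m$ be a power of two with $N^{1/4}\le m<2N^{1/4}$. For $1\le u\le2B\lambda$ let $\sigma_u$ be an array of $q_u$ random cells. Consider the sum table with entries $i\in[m^2]$ and terms $\tau(i,u)=\sigma_u[i\bmod q_u]$. It has at most $8B\lambda\sqrt N\le N/B=4^H$ terms. The difference of two distinct indices has at most $\lambda$ prime factors. So in any set of at most $2B$ entries, each entry has a seed cell that occurs in none of the others. The values of the entries are therefore uniform and $2B$-wise independent, whatever the offsets.

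Take such tables $T_{i,j}$, for $1\le i\le16$ and $1\le j\le80$, with independent seeds. From a cell we can read 80 \emph{characters} in $[m]$. Let $\Gamma_0$ be a constant, and define $\Gamma_i$ on $[m]^i$ by
\[
\textstyle\Gamma_i(x_1,\dots,x_i)=\bigoplus_{j=1}^{80}T_{i,j}\bigl[\Gamma_{i-1}(x_1,\dots,x_{i-1})_j,\;x_i\bigr],
\]
where the subscript $j$ selects a character. Call $\Gamma_i$ \emph{unique} if every nonempty set of at most $2B$ arguments has an element whose $j$th character, for some $j$, is shared by no other element. Trivially $\Gamma_0$ is unique.

Suppose $\Gamma_{i-1}$ is fixed and unique. Then every nonempty set of at most $2B$ arguments of $\Gamma_i$ has an element that reads an entry read by no other. Removing such elements one by one shows that $\Gamma_i$ is $2B$-wise independent. Now take $s$ arguments, $2\le s\le2B$. If none of them has an unshared $j$th character, at least $s/2$ of them repeat the $j$th character of an earlier one. This has probability at most $2^s(s/m)^{s/2}\le m^{-s/4}$, because $8B\le\sqrt m$. Hence $\Gamma_i$ fails to be unique with probability at most $\sum_{s\ge2}m^{16s}m^{-80s/4}=O(N^{-2})$.

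Finally, draw $g\colon U\to[m]^{16}$ from a universal class~\cite{CW79}. It is injective on $X$ with probability $1-O(N^{-2})$. Put $\varphi=\Gamma_{16}\circ g$, and condition on $g$ being injective on $X$ and on $\Gamma_1,\dots,\Gamma_{15}$ being unique.
\end{proof}

\subsection{Sparse matrices from short seeds}\label{sec:mix}

For $1\le h\le H$ we define a random matrix $E_h$. It has $K=10\Delta_h$ rows $e_1,\dots,e_K$, and its columns are indexed by $[8\Delta_h]$. Let $P$ be a prime between $8\Delta_h$ and $16\Delta_h$. Note that $K,P\le N$. Let $s_0$ be a power of two with $64\lambda\le s_0<128\lambda$.

The row indices are divided into $O(\lambda)$ \emph{groups}. Each $c<s_0$ is a group by itself, and we put $\rho_c=1$. For $2^\ell\ge s_0$, the indices in $[2^\ell,2^{\ell+1})$ form a group, and for them we put $\rho_c=2^\ell/64$.

Every group has its own seed, consisting of arrays $\sigma_1,\dots,\sigma_L$, where $\sigma_u$ holds $q_u$ random bits. Different heights use independent seeds. Row $c$ has a \emph{descriptor} of $L$ bits, whose $u$th bit is
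\begin{equation}\label{eq:desc}
\sigma_u[c\bmod q_u]\oplus o_{c,u}.
\end{equation}
Here $o_{c,u}$ is an arbitrary fixed bit, which will be an offset. We read the descriptor as $16\lambda(\lambda+1)$ triples of cells. A triple gives two $W$-bit integers $\alpha,\alpha'$ and a bit $\gamma$. To each \emph{scale} $i\in\{0,\dots,\lambda\}$ we assign $16\lambda$ of the triples. A triple of scale $i$ is \emph{used} if $2^i\le P/\rho_c$. Then it contributes $\gamma$ times the sum of the unit vectors at the positions
\begin{equation}\label{eq:pos}
(\alpha+\alpha't)\bmod P,\qquad t\in[2^i],
\end{equation}
ignoring positions outside $[8\Delta_h]$. Row $e_c$ is the sum of all contributions.

\begin{lemma}\label{lem:bias}
If $a$ has at least $\rho_c$ ones, then $0\le\E\,(-1)^{\langle e_c,a\rangle}\le n^{-4}$.
\end{lemma}
\begin{proof}
The descriptor is uniformly random. Averaging over the bits $\gamma$ shows that the expectation is the product, over the used triples, of the probability that the positions (\ref{eq:pos}) hit the ones of $a$ an even number of times.

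Let $a$ have $pP$ ones. If $p\le\frac12$, choose $i$ with $\frac14<2^ip\le\frac12$. Otherwise let $i=0$. In both cases the triples of scale $i$ are used. If $\alpha,\alpha'$ were uniform modulo $P$, the positions would be pairwise independent, and exactly one hit would occur with probability at least $2^ip-2^i(2^i-1)p^2\ge\frac3{16}$. The true distribution differs from this by at most $2P/2^W$, so the probability is at least $\frac16$. The product is thus at most $(5/6)^{16\lambda}\le n^{-4}$.
\end{proof}

The rows of $E_h$ are far from being independent random variables. Nevertheless $E_h$ preserves rank:

\begin{lemma}\label{lem:mix}
Let $C$ be a fixed $k\times K$-matrix of full row rank whose first $K/5$ columns are linearly independent. Let $s_0\le j\le8\Delta_h$ and $|j-k|\ge s_0$. Then with probability $1-O(n^{-3})$ the first $j$ columns of $CE_h$ have rank $\min\{j,k\}$.
\end{lemma}
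\begin{proof}
Truncate all rows of $E_h$ to their first $j$ positions. We may assume that $C$ is in row echelon form, with leading positions $c_1<\dots<c_k$. By assumption $c_i=i$ for $i\le K/5$, and hence $c_i\le5i$ for all $i$. Row $i$ of $CE_h$, which we call $\bar e_i$, is $e_{c_i}$ plus a fixed sum of rows $e_c$ with $c>c_i$.

\medskip\noindent
\emph{Claim.} Let $i\le k'\le k$ and $j-(k'-i+1)\ge\frac12\max\{i,s_0\}$. Then $\bar e_i$ lies in the span of $\bar e_{i+1},\dots,\bar e_{k'}$ with probability at most $2n^{-4}$.
\medskip

Let $c=c_i$, and let $G$ be the group of $c$. Fix all seed bits except the $L$ bits $\sigma_u[c\bmod q_u]$ in the seed of $G$. We call these bits \emph{free}. The descriptor of $c$ is still uniform, and rows outside $G$ are now fixed. A row $c'\in G\setminus\{c\}$ depends on $\nu(c')$ free bits, where $\nu(c')$ is the number of $u\le L$ such that $q_u$ divides $c-c'$. So the differences between the possible values of $e_{c'}$ span a space of dimension at most $2^{\nu(c')}-1$. Since $G$ is an interval containing $c$, an integer $q$ divides $c-c'$ for at most $|G|/q$ of the $c'$. Therefore
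\[
\sum_{c'\in G\setminus\{c\}}\bigl(2^{\nu(c')}-1\bigr)
\le\sum_{\emptyset\ne I\subseteq\{1,\dots,L\}}\frac{|G|}{\prod_{u\in I}q_u}
\le|G|\Bigl(\bigl(1+\tfrac1{200L}\bigr)^L-1\Bigr)\le\frac{|G|}{100}\le\frac i{20},
\]
where we used $|G|\le c\le5i$.

Let $V$ be the span of the vectors $\bar e_i-e_c,\bar e_{i+1},\dots,\bar e_{k'}$, taken over \emph{all} settings of the free bits. This space does not depend on the free bits. None of these vectors involves $e_c$, so $\dim V\le k'-i+1+i/20$. Thus $V^\perp$ has dimension $d\ge0.45\max\{i,s_0\}$, and in particular $d/4\ge\rho_c$.

The event in the claim implies $e_c\in V$. For a uniformly random $a\in V^\perp$ we have $\Pr(e_c\in V)=\E\,(-1)^{\langle e_c,a\rangle}$. Some $d$ coordinates of $a$ are independent and uniform. By Hoeffding's inequality, $a$ has fewer than $d/4$ ones with probability at most $\exp(-d/8)\le n^{-4}$. For all other $a$ we apply Lemma~\ref{lem:bias}. This proves the claim.

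If $j\ge k+s_0$, the claim applies with $k'=k$ to every $i$. So the $k$ rows are linearly independent with probability $1-O(n^{-3})$.

If $j\le k-s_0$, the claim applies with $k'=j+s_0/2-1$ to every $i$ with $s_0\le i\le k'$. So with probability $1-O(n^{-3})$ the kernel of $\bar e_{s_0},\dots,\bar e_{k'}$ has dimension $s_0/2$. This kernel depends only on the rows $e_c$ with $c\ge s_0$. Fix these rows and a nonzero vector $a$ in the kernel. Now reveal $e_{s_0-1},\dots,e_1$ in this order. Each has its own seed, and $c_i=i$ for $i<s_0$. By Lemma~\ref{lem:bias}, $\langle\bar e_i,a\rangle=0$ has conditional probability at most $(1+n^{-4})/2$ in each step. So $a$ is orthogonal to $\bar e_1,\dots,\bar e_{s_0-1}$ with probability at most $2^{2-s_0}$. A union bound over the $2^{s_0/2}$ choices of $a$ shows that the rank is $j$, except with probability $O(n^{-3})$.
\end{proof}

\section{Retrieval without fully random hash functions}\label{sec:ram}

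We now prove Theorem~\ref{thm:main}(b). It suffices to treat $r=1$, since we may use a separate structure for each bit of the values. The keys are divided into \emph{batches} of growing size, and the data of each batch is the host for the tables of the next. We first describe one batch. It has $N=B4^H$ keys, where $B^{10}\le N\le n$, and it is given a host of at least $N/(8W)$ cells whose contents are already fixed.

\subsection{The data structure for one batch}

Take a complete 4-ary tree of height $H$. A node $v$ of height $h$ owns a vector $z_v$ of stored bits, of length
\[
B-3\Delta\quad(h=0),\qquad3\Delta_h\quad(0<h<H),\qquad6\Delta_H+2s_0\quad(h=H).
\]
By induction, a subtree of height $h<H$ owns $B4^h-3\Delta_h$ bits. The whole tree owns $N+2s_0$ bits. The vectors of the leaves form the \emph{leaf array}. Those of the inner nodes are kept in plain memory.

Every node $v$ except the root also has an \emph{interface} $y_v$ of $5\Delta_h$ bits, which will be read from sum tables. Put $u_v=(z_v,y_v)$. At the root, let $u_v$ be $z_v$ padded with zeros to length $8\Delta_H$. For an inner node $v$, let $Y_v$ be the vector of length $10\Delta_h$ that interleaves the interfaces of its children: first their four first bits, then their four second bits, and so on. The interfaces are defined top-down by
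\begin{equation}\label{eq:interface}
Y_v=E_hu_v+o_v,
\end{equation}
where $o_v$ consists of offsets. We place the following sum tables in the host, in this order.
\begin{enumerate}\setlength{\itemsep}{0pt}
\item The tables of nine independent functions $\varphi_0,\dots,\varphi_8$ from Lemma~\ref{lem:hash}.
\item For each $h$ and each group $G$, a table whose entries are the cells of the descriptors of the rows in $G$. An entry has $W$ terms, each a seed bit from (\ref{eq:desc}) shifted into place.
\item For $h=H,\dots,1$ and each group $G$, a table with an entry for each node $v$ of height $h$ and each $c\in G$. The entry has a term for each triple of $c$ and each $t\in[\lfloor P/\rho_c\rfloor]$. The term is the bit $\gamma\cdot u_v[(\alpha+\alpha't)\bmod P]$ if this position belongs to the contribution of the triple to $e_c$, and 0 otherwise. So the lowest bit of the entry is $\langle e_c,u_v\rangle$ plus an offset bit, as in (\ref{eq:interface}).
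\item A table that packs the interface bits of the leaves into cells, with $W$ terms per entry. Its offsets are included in the vectors $o_v$ at height 1.
\end{enumerate}
Every term can be computed in constant time from plain memory and earlier tables. In particular, a bit of $u_v$ in item 3 is zero, or plain, or part of an entry for the parent of $v$. No term reads the leaf array.

There are $O(\lambda^2)$ tables, and each has $O(\lambda^2\Delta4^H)$ terms. For item 2 this follows from $L=O(\lambda^3)$ and $\lambda\le2^H$. For item 3 it follows from $|G|\le64\rho_c$ and $P\le16\Delta_h$. Thus Lemma~\ref{lem:host} needs $O(\lambda^4N\Delta/B)=O(N/\lambda^2)$ cells, and the host is large enough.

A query for $x$ finds a leaf $v$ from $2H$ bits of $\varphi_0(x)$. From $\varphi_1(x),\dots,\varphi_8(x)$ it forms a row $e(x)$ of length $B+2\Delta$, as the sum of two independent two-cell rows. The first is uniform over the cells in the first $B-2\Delta$ positions, and the second is uniform over all cells. (A cell is selected by reducing a hash value modulo the number of cells.) The answer is $\langle e(x),u_v\rangle$.

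\subsection{Analysis}

With a view to Section~\ref{sec:filter}, let $X$ be a set of $N$ or $N+1$ keys. Let $n_v$ be the number of them hashed into the subtree of $v$. Working bottom-up, we define matrices $Q_v$ and $C_v$, and what it means for $v$ to be \emph{good}.

For a leaf, $Q_v$ has the rows $e(x)$ of its keys. Let $v$ be an inner node whose children are good. Let $C$ be the block diagonal matrix formed by the matrices $C_{v'}$ of the children $v'$, with the columns interleaved as in $Y_v$. Put $Q_v=CE_h$. At the root we keep only the columns that belong to $z_v$.

Node $v$ is good if its children are good, $|n_v-B4^h|\le\Delta_h$, the matrix $Q_v$ has full row rank, and, unless $v$ is the root, the first $|z_v|+\Delta_h$ columns of $Q_v$ are linearly independent. For a good node other than the root, row operations turn $Q_v$ into
\begin{equation}\label{eq:elim}
\begin{pmatrix}I&*\\0&C_v\end{pmatrix},
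\end{equation}
where $I$ is the identity matrix on the columns of $z_v$. The matrix $C_v$ has full row rank, and its first $\Delta_h$ columns are linearly independent. It has $n_v-B4^h+3\Delta_h$ rows. The seeds are \emph{good for $X$} if the root is good.

Suppose they are, and prescribe a bit for each key in $X$. By induction, using (\ref{eq:interface}) and (\ref{eq:elim}), the equations of the keys below a non-root node $v$ are equivalent to a system $C_vy_v=d_v$, together with equations that determine the stored bits of the subtree from $y_v$. The offsets affect only the right-hand sides. At the root we are left with a system for $z_v$ of full row rank. Hence every assignment of bits to $X$ can be realized, and the solutions correspond one-to-one to those of the system at the root.

\begin{lemma}\label{lem:good}
For all contents of the host and all $X$, the seeds are good for $X$ with probability $1-O(N^{-2})$.
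\end{lemma}
\begin{proof}
Condition on the events of Lemma~\ref{lem:hash} for the nine functions. There are at most $N$ nodes, so it suffices to show that each requirement at each node fails with probability $O(n^{-3})$.

\emph{Loads.} Let $k\ge4$ be even. A sum of $k$-wise independent variables in $[0,1]$ with mean $\mu$ deviates from $\mu$ by at least $D$ with probability at most $8((k\mu+k^2)/D^2)^{k/2}$~\cite{BR94}. The mean of $n_v$ is within 1 of $B4^h$. With $k=2\lambda$ and $D=\Delta_h/2$, the bound is $(O(\lambda B/\Delta^2))^\lambda=O(n^{-3})$.

\emph{Leaves.} Fix $\varphi_0$, and a leaf with $s\in[B-\Delta,B+\Delta]$ keys. Their rows are independent random variables. We treat the choices of cells as exactly uniform, which changes probabilities by less than $n^{-3}$. Consider the first $J$ columns of $Q_v$, where $J=B\pm2\Delta$. They form $m=J/W$ cells. Let $a\in\{0,1\}^J$ have $t=\beta m$ zero cells. By Lemma~\ref{lem:row}, one of the two parts of a row has bias $\beta^2$ on $a$ and the other has bias in $[0,1]$. So $\Pr(\langle e(x),a\rangle=0)\le(1+\beta^2)/2$. The same lemma gives
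\[
\kappa:=\sum_{0<t<m}\binom mt2^{-tW}\bigl(1+(t/m)^2\bigr)^J\le\sum_{0<t<m}\bigl(m2^{-W/3}\bigr)^{\min\{t,m-t\}}=O(n^{-3}).
\]
If $J=B-2\Delta$, then $s\ge J+\Delta$, and the expected number of nonzero kernel vectors is at most $\kappa+2^{-\Delta}$. If $J=B+2\Delta$, then $s\le J-\Delta$. The left kernel has $2^{s-J}$ times as many elements as the right kernel, so its expected size is at most $1+\kappa+2^{-\Delta}$. Here the first and last summands come from $t=0$ and $t=m$. Thus both rank conditions hold with probability $1-O(n^{-3})$.

\emph{Inner nodes.} Fix the hash functions and the seeds of $E_1,\dots,E_{h-1}$. Suppose that the children of $v$ are good and that $|n_v-B4^h|\le\Delta_h$. Then $C$ is fixed and has full row rank. Its first $4\Delta_{h-1}=K/5$ columns are linearly independent. It has $k=n_v-B4^h+6\Delta_h$ rows, so $5\Delta_h\le k\le7\Delta_h$. If $v$ is not the root, apply Lemma~\ref{lem:mix} with $j=4\Delta_h$ and with $j=8\Delta_h$. At the root $k\le6\Delta_H+1$, and we apply it with $j=6\Delta_H+2s_0$.
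\end{proof}

To build the structure for a batch, compute the offsets from the host. Draw seeds until they are good for the batch, which is checked by carrying out the eliminations (\ref{eq:elim}). Then solve top-down, and finally write the sum tables into the host. The work is $\polylog$ at a leaf and $O(\Delta_h^\omega)$ at an inner node. As in (\ref{eq:time}), the expected total is $N^{\omega/2}\polylog$.

\subsection{Combining the batches}

Let $N_0$ be the smallest number of the form $B4^H$ that is at least $B^{10}$. Write $\lfloor n/N_0\rfloor=\sum_{j=0}^Jd_j4^j$ with digits $d_j\in\{1,2,3,4\}$, which is possible for every positive integer. The smallest $n\bmod N_0$ keys are stored explicitly with their values. The remaining keys, in sorted order, are cut into $d_0$ batches of size $N_0$, then $d_1$ batches of size $4N_0$, and so on. The explicit keys and the first key of each batch are put in a fusion tree. A fusion tree on $k$ keys takes $O(k)$ words and finds predecessors in time $O(1+\log k/\log w)$~\cite{FW93}. Here $k\le\polylog$, so a query finds its batch in constant time.

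We build the batches in order. The host of the first is an array of $N_0/W$ zero cells. The host of every other batch is the leaf array of the preceding one. A batch of size $N$ is preceded by one of size at least $N/4$, whose leaf array has at least $N/(8W)$ cells, as required.

A query reads a constant number of entries of the tables of its batch, and at most four cells of its leaf array. That array may be hosting the next batch. In this case each cell is recovered by Lemma~\ref{lem:host}, which evaluates one term of the next batch. Terms never read the leaf array of their own batch, so no further batch is involved. The query time is constant in the worst case.

A batch of size $N$ occupies $N+2s_0$ bits, and hosting does not change this. The seeds, primes, addresses and table dimensions of the $O(\lambda)$ batches take $\polylog$ bits. So do the first host, the explicit keys and the fusion tree. This proves Theorem~\ref{thm:main}(b).

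\section{Approximate membership}\label{sec:filter}

We prove Theorem~\ref{thm:filter}. The reduction in~\cite{DP08} needs fully random fingerprints. We use a random solution of the system instead, as in the homogeneous ribbon filter~\cite{DiW21}.

Build $r$ independent copies of the one-bit structure of Section~\ref{sec:ram} for the function $f\equiv0$. In each batch, choose the solution uniformly at random. All copies have the same batches. For each batch $X$ of size $N$, also store a function $g\colon U\to[4N]$ from a universal class, and a uniformly random value $g_0\in[4N]\setminus g(X)$. A key $x$ that is directed to batch $X$ is accepted if all copies return 0 and $g(x)\ne g_0$. Any other key is accepted if it is one of the explicit keys. Clearly all keys in $S$ are accepted.

Let $x\notin S$ be directed to $X$. Consider one copy, and fix everything done for the earlier batches. The seeds for $X$ are random, conditioned on being good for $X$, an event of probability at least $\frac12$. By Lemma~\ref{lem:good} they are also good for $X\cup\{x\}$, except with probability $O(N^{-2})$. In that case both answers to $x$ occur among the solutions for $X$. The answer is an affine function of the solution, so it is a uniformly random bit.

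Further, $g(x)\notin g(X)$ with probability at least $\frac34$, so $g(x)=g_0$ with probability at least $3/(16N)$. As $N\ge B^{10}$ and $r=O(\lambda)$, the false positive probability is at most
\[
\bigl(\tfrac12+O(N^{-2})\bigr)^r\bigl(1-\tfrac3{16N}\bigr)\le2^{-r}.
\]

\section{Open problems}

The ideal result would combine the space of Theorem~\ref{thm:main}(a) with the model of Theorem~\ref{thm:main}(b), and have linear construction time. We fall short of this in two ways.

First, without free hash functions there is a gap between $\log\log n$ and our polylogarithmic redundancy. The exponent in our bound is large (below 200), so the result is purely asymptotic. We have not tried to optimize it, but reaching $O(\log n)$ seems to need a new idea, since each seed in Section~\ref{sec:mix} is already longer than that.

Second, our construction time is dominated by dense systems of dimension about $\sqrt n$ near the root of the tree. Can polylogarithmic redundancy be achieved in linear or near-linear time, even with fully random hash functions?

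\appendix

\section{Space lower bound for retrieval}\label{app:lower}

We prove Theorem~\ref{thm:lower}. The argument is an average-case version of the lower bound of Kleitman and Spencer~\cite{KS73} for independent families of sets.

Let the input be a uniformly random sequence of $n$ distinct keys with uniformly random values. Fix all randomness of the data structure so that its redundancy exceeds $R$ with probability at most $n^{-c}$ over the input. The memory contents of at most $nr+R$ bits define a family $\mathcal F$ of at most $2^{nr+R+1}$ functions $U\to\{0,1\}^r$. With probability at least $1-n^{-c}$, some member of $\mathcal F$ agrees with the input.

Reveal the first $n-2$ keys and their values. The expected number of members that agree with them is at most $2^{R+2r+1}$. So with probability at least $\frac12$ there are at most $M=2^{R+2r+2}$. The values of these members divide the remaining keys of $U$, of which there are at least $n$, into at most $2^{rM}$ classes. The last two keys fall into the same class with probability at least $2^{-rM}-1/n$. They get different values with probability at least $\frac12$, and then no member of $\mathcal F$ agrees with the input. Hence $2^{-rM}\le4n^{-c}+1/n$. This gives $rM=\Omega(\log n)$, that is, $R\ge\log\log n-2r-\log r-O(1)$.

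\end{document}
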